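\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Conjecture}[Definition]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{A gap in the number of Pappus configurations of a finite projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi$ be a projective plane of order $n$. It is conjectured that $n$ is a prime power, and that $\pi$ is the plane over $\mathbb{Z}/n\mathbb{Z}$ when $n$ is prime. Bagchi has approached the second conjecture through the code of $\pi$, whose complete weight enumerator counts the Pappus configurations. We prove both conjectures for every plane in which the proportion of failures of Pappus' theorem is below an absolute constant $\kappa>0$. We also show that this proportion is at least $\kappa/\sqrt n$ in every non-Desarguesian plane, which is best possible up to the constant. The main step shows that altering a small proportion of the incidences of the plane over $\mathbb{F}_q$ never gives a plane of another order and, if $q$ is prime, never gives a new plane at all.
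\end{abstract}

\section{Introduction}

For a prime power $q$, let $\pi_q$ be the projective plane over $\mathbb{F}_q$. These are the finite Desarguesian planes. The {\bf prime power conjecture} asserts that the order of any finite projective plane is a prime power. The {\bf uniqueness conjecture} asserts that $\pi_p$ is the only plane of prime order $p$.

Bagchi \cite{B1} found the first gaps in the Hamming spectrum of the $p$-ary code of $\pi_p$; see also Sz\H{o}nyi and Weiner \cite{SW}. In \cite{B2} he related the weights of such codes to the uniqueness conjecture. For a plane of prime order $p>2^9$, he showed that the complete weight enumerator of the code determines the number of Pappus configurations. Therefore a plane with the same enumerator as $\pi_p$ is $\pi_p$. This argument needs the count exactly. We show that it is enough to know the count up to a fixed relative error.

We write $xy$ for the line joining two points and $\ell\wedge m$ for the point common to two lines. A {\bf hexagon} is a sequence $(P_1,\dots,P_6)$ of distinct points lying alternately on two lines, none of them on both lines. Its {\bf diagonal points} are the three distinct points $P_iP_{i+1}\wedge P_{i+3}P_{i+4}$, with indices modulo 6. The hexagon is {\bf closed} if these points are collinear, and {\bf open} otherwise. The {\bf defect} $\eps(\pi)$ of a plane $\pi$ of order $n\geq 3$ is the proportion of its hexagons which are open. Classically, $\eps(\pi)=0$ if and only if $\pi$ is Desarguesian (see \cite{HP}). Our main result is the following.

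\begin{Theorem}\label{main}
There is an absolute constant $\kappa>0$ such that every non-Desarguesian projective plane $\pi$ of order $n$ satisfies:
\begin{enumerate}
\item[(a)] $\eps(\pi)\geq\kappa$ if $n$ is a prime or $n$ is not a prime power;
\item[(b)] $\eps(\pi)\geq\kappa/\sqrt n$ in all cases.
\end{enumerate}
\end{Theorem}

Thus a counterexample to either conjecture must violate Pappus' theorem a positive proportion of the time. In particular, a bounded number of random hexagons suffices to decide, with high probability, whether a plane of prime order is Desarguesian. We do not settle either conjecture in full, and our constant $\kappa$ is very small.

The proof rests on a rigidity theorem for $\pi_q$. A {\bf flag} is an incident point-line pair, and an {\bf antiflag} is a non-incident one. A {\bf matching} between planes $\pi,\pi'$ identifies some points of $\pi$ bijectively with points of $\pi'$, and likewise some lines. A {\bf common flag} consists of a matched point and a matched line which are incident in both planes. Let $\delta(\pi,\pi')$ be the least $\delta$ such that, under some matching, the common flags make up a proportion at least $1-\delta$ of the flags of each plane.

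\begin{Theorem}\label{rigid}
There is an absolute constant $\kappa>0$ such that, for every prime power $q$, every projective plane $\pi\not\cong\pi_q$ of order $n$ satisfies:
\begin{enumerate}
\item[(a)] $\delta(\pi,\pi_q)\geq\kappa$ if $q$ is a prime or $n\neq q$;
\item[(b)] $\delta(\pi,\pi_q)\geq\kappa/\sqrt q$ in all cases.
\end{enumerate}
\end{Theorem}

So a plane of a new order cannot be built by making small changes to the plane over a field of nearby order. Also, however its rows and columns are ordered, the incidence matrix of a second plane of order $p$ would be at Hamming distance at least $\kappa p^3$ from that of $\pi_p$.

Part (b) of both theorems is sharp for square orders. Suppose $\mathbb{F}_q$ has a proper subfield of order $r>2$. Replacing one Andr\'e net gives a non-Desarguesian plane $\pi$ of order $q$, which is the Hall plane when $q=r^2$ (see \cite{HP}). It retains all but a proportion $O(1/r)$ of the points and lines of $\pi_q$, together with their incidences. Each of the nine points and nine lines of the Pappus configuration of a random hexagon of $\pi_q$ is uniformly distributed. Hence $\delta(\pi,\pi_q)$ and $\eps(\pi)$ are both $O(1/r)$. These examples suggest:

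\begin{Conjecture}
There is an absolute constant $\kappa>0$ such that, if $r$ is the order of the largest proper subfield of $\mathbb{F}_q$, then every non-Desarguesian plane of order $q$ has defect at least $\kappa/r$.
\end{Conjecture}

The closest earlier results known to us concern planes of order $q$ which contain entire parallel classes of the affine plane over $\mathbb{F}_q$. For these, the analogue of Theorem \ref{rigid}(b) follows from Bruck's uniqueness theorem for nets \cite{Br}, and the analogue of the prime case follows from the R\'edei--Megyesi theorem on directions \cite{Re}. In Theorem \ref{rigid} the orders may differ, and every line may be altered. Lemma \ref{flags} is the new tool which deals with this. Its proof adapts the argument for the joints theorem of Guth and Katz \cite{GK}, as simplified in \cite{KSS,Qu}. We also use Hessenberg's deduction of Desargues' theorem from Pappus' theorem \cite{He}, and the principle that a set which is nearly closed under multiplication is nearly a group. This principle goes back to Fournier \cite{Fo}; see Gowers and Long \cite{GL} for related results on Latin squares. Two recent theorems are quoted: the stability of group actions, due to Becker and Chapman \cite{BC}, and the Szemer\'edi--Trotter theorem over prime fields, due to Lewko \cite{Le} and to Miao and Xie \cite{MX}. The latter is needed only for the assertions about prime orders.

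Section 2 contains the general lemmas. In Section 3 we show that a plane of small defect is close to some $\pi_q$, and then prove the two theorems. All implied constants are absolute, and all random choices are uniform.

\section{General planes}

We begin with a standard count. Its dual form will also be used.

\begin{Lemma}\label{var}
In a projective plane of order $n$, the following hold.
\begin{enumerate}
\item[(a)] If $S$ is a set of points, $\tau>0$ and $\tau\geq2|S|/n$, then at most $4n|S|/\tau^2$ lines contain $\tau$ or more points of $S$.
\item[(b)] A set of $s$ elements (points and lines) contains at most $s^2/n+s\sqrt n$ flags.
\end{enumerate}
\end{Lemma}

{\bf Proof:} The mean of $|\ell\cap S|$ over all lines is $\mu=(n+1)|S|/(n^2+n+1)\leq|S|/n$. Also $\sum_\ell|\ell\cap S|^2=|S|^2+n|S|$. Therefore $\sum_\ell(|\ell\cap S|-\mu)^2\leq n|S|$. This gives (a) at once, and (b) by the Cauchy--Schwarz inequality. \hfill$\Box$

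\medskip
By \cite{Le,MX}, when $p$ is prime, the number of incidences between $M$ points and $N$ lines of $\pi_p$ is
\begin{equation}\label{ST}
O\big((MN)^{2/3}+M+N+MN/p\big).
\end{equation}
(Passing from the affine to the projective plane adds only $O(M+N)$ incidences.) Beck's argument \cite{Be} turns this into the next lemma.

\begin{Lemma}\label{beck}
There is an absolute constant $\kappa_0>0$ with the following property. Let $p$ be a large prime, and let $B$ be a set of points of $\pi_p$ with $p/2\leq|B|\leq p+1$. Then either some line contains at least $\kappa_0p$ points of $B$, or at least $\kappa_0p^2$ lines contain two or more points of $B$.
\end{Lemma}

{\bf Proof:} By (\ref{ST}), for $k$ larger than an absolute constant, only $O(p^2/k^3+p/k)$ lines contain $k$ or more points of $B$. Summing over dyadic ranges of $k$, we find that the lines with between $K$ and $p/K$ points of $B$ cover $O(p^2/K)$ pairs of its points. Fix $K$ so large that this is less than half of all pairs. If no line has more than $p/K$ points of $B$, then the other half is covered by lines carrying fewer than $K^2$ pairs each. \hfill$\Box$

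\medskip
For an antiflag $(x,\ell)$ of $\pi_q$, let $\Gamma(x,\ell)$ be the set of the $q+1$ flags $(y,xy)$ with $y\in\ell$.

\begin{Lemma}\label{flags}
Let $q>8$, and let $R$ be a non-empty set of flags of $\pi_q$. Call an antiflag $(x,\ell)$ rich if $|\Gamma(x,\ell)\cap R|\geq q/2$. Suppose that each flag in $R$ lies in $\Gamma(x,\ell)$ for at least $q/2$ rich antiflags $(x,\ell)$, no two of which have the same point or the same line. Then $|R|>q^3/3072$.
\end{Lemma}

{\bf Proof:} Suppose not. Choose affine co-ordinates, and represent by $(X,Y,M)\in\mathbb{F}_q^3$ the flag consisting of the point $(X,Y)$ and the line of slope $M$ through it. Let $R'$ be the set of flags of $R$ which have this form. We choose the co-ordinates so that $R'\neq\emptyset$. Let $f(X,Y,M)$ be a non-zero polynomial over $\mathbb{F}_q$, of least degree $d$, which vanishes on $R'$. There are more than $(q/8)^3/6\geq|R'|$ monomials of degree at most $q/8$. So $1\leq d\leq q/8$.

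We claim that the gradient of $f$ vanishes at every $P\in R'$. Translations and the shears $(X,Y)\mapsto(X,Y+\lambda X)$ act affinely and transitively on the triples $(X,Y,M)$. So we may take $P=(0,0,0)$. If $P\in\Gamma(x,\ell)$, then there are $\alpha,\beta\in\mathbb{F}_q$ such that $\ell$ is the line $X=\alpha Y$ and $x$ is the point $(-1/\beta,0)$. Here $\beta=0$ stands for the point at infinity of the $X$-axis. All but at most two flags of $\Gamma(x,\ell)$ have the form
\[
\Big(\alpha t,\ t,\ \frac{\beta t}{1+\alpha\beta t}\Big),\qquad t\in\mathbb{F}_q .
\]
Put
\[
g(\alpha,\beta,t)=(1+\alpha\beta t)^d\,f\Big(\alpha t,\ t,\ \frac{\beta t}{1+\alpha\beta t}\Big).
\]
This polynomial has degree at most $2d$ in $t$, and total degree at most $3d$ in $\alpha,\beta$. Since $2d<q/2-2$, it vanishes identically in $t$ whenever $(x,\ell)$ is rich. By hypothesis, this happens for at least $q/2$ pairs $(\alpha,\beta)$, with distinct $\alpha$'s and distinct $\beta$'s. Let $(f_1,f_2,f_3)$ be the gradient of $f$ at $P$. Looking at the coefficient of $t$ in $g$, we see that all these pairs satisfy
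\begin{equation}\label{line}
f_1\alpha+f_2+f_3\beta=0 .
\end{equation}

Assume that the gradient is non-zero. As both $\alpha$ and $\beta$ vary, we have $f_1\neq0$ and $f_3\neq0$. Since $3d<q/2$, it follows that $g(\alpha,\beta,t)=0$ for all $t$ and all points $(\alpha,\beta)$ of the line (\ref{line}), over the algebraic closure of $\mathbb{F}_q$. Substitute $t=Y$, $\alpha=X/Y$ and $\beta=M/(Y-XM)$. We find that $Y(Y-XM)f$ vanishes at every zero of
\[
h=(f_1X+f_2Y)\,Y+M\big(f_3Y-X(f_1X+f_2Y)\big).
\]
This cubic is irreducible, because it is linear in $M$ with coprime coefficients. So $h$ divides $f$. But $h$ has no term of degree less than two, so the gradient of $f$ at $P$ is zero after all. This proves the claim.

By the minimality of $d$, the three partial derivatives of $f$ are zero polynomials. Hence $f$ is the $p$-th power of a polynomial, where $p$ is the characteristic. That polynomial vanishes on $R'$ and has smaller degree, a contradiction. \hfill$\Box$

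\medskip
In the next two lemmas, $\pi$ is any plane of order $n\geq3$, and $\eps=\eps(\pi)+1/n$. Thus $\pi$ has $O(\eps n^{10})$ open hexagons.

\begin{Definition}
A {\bf Desargues figure} $(e,O,a,b,c,a')$ consists of a line $e$ and five points off $e$, such that no three of $O,a,b,c$ are collinear and $a'$ is a third point of $Oa$. Regard $e$ as the line at infinity, and define $b'\in Ob$ and $c'\in Oc$ by $a'b'\parallel ab$ and $a'c'\parallel ac$. The figure is {\bf closed} if $b'c'\parallel bc$, and {\bf open} otherwise.
\end{Definition}

The following is Hessenberg's argument \cite{He}, with a count added.

\begin{Lemma}\label{hess}
The plane $\pi$ has $O(\eps n^{11})$ open Desargues figures.
\end{Lemma}

{\bf Proof:} Discard the figures in which $Ob$ is parallel to $ac$ or to $ac'$. Since $c'$ does not depend on $b$, there are $O(n^{10})$ of these. In any other figure, let $g$ be the parallel to $Ob$ through $a$, and put $L=g\wedge a'c'$ and $M=g\wedge Oc$. These are affine points, with $L\notin\{a,a',c'\}$ and $M\notin\{O,c,c'\}$. So $L$ lies on none of $Oa,Ob,Oc,ab,a'b'$. It follows that the line $Lb'$ misses $O,a,a',b,c',M$ and meets $ab$ in an affine point $N$. Consider
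\[
H_1=(O,N,a,L,a',b'),\quad H_2=(O,N,M,a,c,b),\quad H_3=(O,N,M,L,c',b').
\]
Then $H_1$ is a hexagon with $Na\parallel a'b'$ and $aL\parallel b'O$. If it is closed, then $ON\parallel a'c'\parallel ac$. In that case $N\notin Oc$, and $H_2,H_3$ are hexagons, each with two diagonal points on $e$. If they are closed too, then $bc\parallel NM\parallel b'c'$.

So every remaining open figure has a first open hexagon $H_i$. This hexagon determines $e$, as the join of two specified diagonal points. The figure is then determined by one more point on a known line: $c'\in a'L$ if $i=1$, $a'\in Oa$ if $i=2$, and $a'\in Lc'$ if $i=3$. Thus each open hexagon arises from $O(n)$ figures. \hfill$\Box$

\medskip
{\bf Notation:} For $s,t\in\Sym(n)$, let $d(s,t)$ be the proportion of $x\in[n]=\{1,\dots,n\}$ with $s(x)\neq t(x)$. This metric is invariant under left and right multiplication.

Given distinct points $A,B$ of $\pi$, label by $[n]$ the lines other than $AB$ through $A$, and likewise those through $B$. A point off $AB$ gets co-ordinates $(x,y)$, where $x$ labels its join with $A$ and $y$ labels its join with $B$. Each of the $n^2-n$ lines missing $A$ and $B$ is then the graph of a permutation of $[n]$. Let $\LL\subseteq\Sym(n)$ be the set of these permutations. Distinct members of $\LL$ are at distance at least $1-1/n$.

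\begin{Lemma}\label{pencils}
The points $A,B$ can be chosen so that both of the following hold.
\begin{enumerate}
\item[(a)] For independent random $\ell_1,\ell_2,\ell_3\in\LL$, the mean of $d(\ell_1\ell_2^{-1}\ell_3,\LL)$ is $O(\eps)$.
\item[(b)] For a random point $C\notin AB$ and independent random $\ell_1,\ell_2,\ell_3\in\LL$ through $C$, the mean of $d(\ell_1\ell_2^{-1}\ell_3,\ \ell_3\ell_2^{-1}\ell_1)$ is $O(\eps)$.
\end{enumerate}
\end{Lemma}

{\bf Proof:} It suffices to prove both estimates when $A,B$ are also random.

(a) Choose $u\in\ell_3\setminus AB$ at random, and put
\[
v=Bu\wedge\ell_2,\qquad w=Av\wedge\ell_1,\qquad z=Au\wedge Bw .
\]
Then $z$ is a random point of the graph of $\ell_1\ell_2^{-1}\ell_3$. Define $v_*,w_*,z_*$ in the same way from an independent point $u_*$. The number of samples $(A,B,\ell_1,\ell_2,\ell_3,u,u_*)$ is of order $n^{12}$. With probability $1-O(1/n)$, the lines $\ell_2,\ell_3$ are distinct, their common point $E$ is off $AB$ and differs from $u,u_*$, and the four lines $Bv,Bw,Bv_*,Bw_*$ are distinct. Assume this, and put $e=AE$ and $N=e\wedge\ell_1$.

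Now $(e,B,v,w,v_*,u)$ is a Desargues figure with $b'=z$ and $c'=u_*$. If it is closed, then $wv_*$ and $zu_*$ meet on $e$. In that case the figure $(e,B,v_*,w_*,w,u_*)$ has $b'=z_*$ and $c'=z$. If it too is closed, then $zz_*$ passes through $N$. The first figure determines the sample up to the choice of $\ell_1$ through $w$. The second determines it up to the choice of $E$ on $e$. So, by Lemma \ref{hess}, we have $z_*\in Nz$ with probability $1-O(\eps)$. The line $Nz$ does not depend on $u_*$. If it is not in $\LL$, then it contains at most one point of the graph. This proves (a).

(b) Choose $p_1\in\ell_3\setminus AB$ at random. With probability $1-O(1/n)$, the $\ell_i$ are distinct and $p_1\neq C$. Put
\begin{gather*}
p_2=Bp_1\wedge\ell_2,\qquad p_3=Ap_2\wedge\ell_1,\qquad p_4=Bp_3\wedge\ell_3,\\
p_5=Ap_4\wedge\ell_2,\qquad p_6=Bp_5\wedge\ell_1 .
\end{gather*}
The two permutations agree at the first co-ordinate of $p_1$ exactly when $A,p_1,p_6$ are collinear. These three points are the diagonal points of the hexagon $(C,p_3,p_2,B,p_5,p_4)$. This hexagon determines the sample, and the number of samples is of order $n^{10}$. So it is open with probability $O(\eps)$. \hfill$\Box$

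\medskip
We need the following theorem of Becker and Chapman \cite{BC}. Let $G$ be a finite group, and let $f:G\to\Sym(n)$ satisfy $d(f(gh),f(g)f(h))\leq\eps$ for all $g,h\in G$. Then $G$ acts on a set $\Omega\supseteq[n]$ of size $(1+O(\eps))n$ in such a way that, for each $g\in G$, we have $gx=f(g)(x)$ for all but $O(\eps n)$ values of $x\in[n]$.

\begin{Lemma}\label{group}
Let $\eps>0$ be small. Let $\LL$ be a non-empty subset of $\Sym(n)$ whose members are at mutual distance at least $1/2$. Suppose that the mean of $d(\ell_1\ell_2^{-1}\ell_3,\LL)$ over $\LL^3$ is at most $\eps$. Then, after replacing $\LL$ by $\LL\ell_0^{-1}$ for a suitable $\ell_0\in\LL$, there are
\begin{itemize}
\item a group $G$ of order $(1+O(\eps))|\LL|$, acting on a set $\Omega\supseteq[n]$ of size $(1+O(\eps))n$, and
\item an injection $\ell\mapsto g_\ell$ from a subset of $\LL$ into $G$,
\end{itemize}
such that $g_\ell$ is defined and $g_\ell x=\ell(x)$ for a proportion $1-O(\eps)$ of the pairs $(\ell,x)\in\LL\times[n]$.
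\end{Lemma}

{\bf Proof:} For $s\in\Sym(n)$, let $\rho(s)$ be the mean of $d(sk,\LL)$ over $k\in\LL$. The hypothesis says that $\rho(\ell_1\ell_2^{-1})$ has mean at most $\eps$. Right translation of $\LL$ does not change $\rho$. So we may assume that $\rho(\ell)$ has mean at most $\eps$ over $\ell\in\LL$.

Given $s$, call $k\in\LL$ good if $d(sk,\LL)<1/4$, and then let $k^*$ be the member of $\LL$ nearest to $sk$. The map $k\mapsto k^*$ is injective. Let $s'$ be any permutation. For good $k$ we have $d(s'sk,\LL)\leq d(sk,\LL)+d(s'k^*,\LL)$, and for other $k$ we have $d(s'sk,\LL)\leq4d(sk,\LL)$. Hence
\begin{equation}\label{sub}
\rho(s's)\leq\rho(s')+4\rho(s).
\end{equation}
Put $T=\{t\in\Sym(n):\rho(t)\leq20\eps\}$. We claim that
\begin{equation}\label{improve}
\rho(s)<1/16\quad\Longrightarrow\quad d(s,T)\leq4\rho(s).
\end{equation}
Indeed, (\ref{sub}) gives $\rho(k^*k^{-1})\leq\rho(k^*m^{-1})+4\rho(mk^{-1})$ for every $m\in\LL$. Averaging over $m$, we see that the sum of $\rho(k^*k^{-1})$ over good $k$ is at most $5\eps|\LL|$. So at most a quarter of all $k$ are good and have $k^*k^{-1}\notin T$. On the other hand, at least three quarters of all $k$ satisfy $d(sk,\LL)\leq4\rho(s)$, and these are good. As $d(s,k^*k^{-1})=d(sk,\LL)$, the claim follows.

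For $t,t'\in T$, choose $k\in\LL$ with $d(tk,\LL)+d(t'k,\LL)\leq40\eps$. Comparing the members of $\LL$ nearest to $tk$ and $t'k$, we get
\[
d(t,t')\leq40\eps\qquad\text{or}\qquad d(t,t')\geq1/2-40\eps .
\]
So the first alternative is an equivalence relation on $T$. Let $G$ be the set of classes, and choose a representative $f(g)$ of each class $g$. By (\ref{sub}) and (\ref{improve}), the product $f(g)f(h)$ is within $O(\eps)$ of exactly one class, which we call $gh$. Since distinct classes are far apart, this multiplication is associative and satisfies both cancellation laws. So $G$ is a finite group. The theorem of Becker and Chapman, applied to $f$, supplies $\Omega$.

For some $k\in\LL$, a proportion $1-O(\eps)$ of the elements $g\in G$ satisfy $d(f(g)k,\LL)<1/8$. Their nearest members of $\LL$ are distinct. So $|G|\leq(1+O(\eps))|\LL|$.

Finally, all but $20\eps|\LL|$ of the members $\ell\in\LL$ have $\rho(\ell)<1/20$. For these, let $g_\ell$ be the class of an element of $T$ within $4\rho(\ell)$ of $\ell$. The elements of $T$ so chosen are at mutual distance at least $1/10$, so $\ell\mapsto g_\ell$ is injective. Also $d(f(g_\ell),\ell)\leq4\rho(\ell)+40\eps$, which has mean $O(\eps)$. \hfill$\Box$

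\section{Planes of small defect}

We first recover a field from a plane with few open hexagons.

\begin{Lemma}\label{near}
Let $\pi$ have order $n$, and suppose that $\eps=\eps(\pi)+1/n$ is sufficiently small. Then $\delta(\pi,\pi_q)=O(\eps)$ for some prime power $q$.
\end{Lemma}

{\bf Proof:} Choose $A,B$ as in Lemma \ref{pencils}, and apply Lemma \ref{group}. The right translation in that lemma merely relabels the lines through $A$. Let $\FF$ be the set of pairs $(g_\ell,x)$ with $x\in[n]$ and $g_\ell x=\ell(x)$. Then $|\FF|\geq(1-O(\eps))n^3$.

Some $x$ occurs in $(1-O(\eps))n^2$ of these pairs. Only $n-1$ lines of $\LL$ pass through any point $(x,y)$, so the orbit of this $x$ has $(1-O(\eps))n$ elements. Replace $\Omega$ by this orbit, and $\FF$ by its intersection with $G\times\Omega$. Put $q=|\Omega|$. Now $G$ is transitive, $q=(1+O(\eps))n$, $|G|=(1+O(\eps))n^2$, and $\FF$ has density $1-O(\eps)$ in $G\times\Omega$.

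Suppose that some $h\neq1$ in $G$ fixes two distinct elements $x,x'$ of $\Omega$. For independent random $g,k\in G$, each of the pairs
\[
(g,kx),\quad(g,kx'),\quad(gkhk^{-1},kx),\quad(gkhk^{-1},kx')
\]
is uniformly distributed in $G\times\Omega$. So all four lie in $\FF$ for some $g,k$. Then two distinct lines of $\pi$ have two common points, which is absurd. Therefore the stabiliser $H$ of an element of $\Omega$ acts freely on the other $q-1$ elements. Since $|H|=|G|/q>(q-1)/2$, we get $|H|=q-1$. That is, $G$ is sharply 2-transitive.

Next we show that $H$ is abelian. Take $C=(x,y)$ and $\ell_1,\ell_2,\ell_3$ at random, as in Lemma \ref{pencils}(b). With probability $1-O(\eps)$, all of the following hold:
\begin{itemize}
\item each $g_i=g_{\ell_i}$ is defined, and $(g_i,x)\in\FF$;
\item each $g_i$ occurs in at least $0.99n$ pairs of $\FF$;
\item $d(\ell_1\ell_2^{-1}\ell_3,\ \ell_3\ell_2^{-1}\ell_1)\leq0.01$.
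\end{itemize}
In this event $g_1g_2^{-1}g_3$ and $g_3g_2^{-1}g_1$ agree at more than $n/2$ elements of $\Omega$, so they are equal. Equivalently, the elements $g_2^{-1}g_1$ and $g_2^{-1}g_3$ of the stabiliser of $x$ commute. This gives $(1-O(\eps))n^5$ distinct tuples $(x,g_1,g_2,g_3)$, out of the $q^2(q-1)^3$ tuples with $g_1x=g_2x=g_3x$. So two random elements of $H$ commute with probability $1-O(\eps)$. In a non-abelian finite group this probability is at most $5/8$. Hence $H$ is abelian.

A finite sharply 2-transitive group with abelian stabilisers is the group of maps $x\mapsto ax+b$, $a\neq0$, of a field (see \cite[Section 7.6]{DM}). So we may identify $\Omega$ with $\mathbb{F}_q$. Match each point $(x,y)\in([n]\cap\Omega)^2$ of $\pi$ with the affine point $(x,y)$ of $\pi_q$, and match the line $\ell$ with the graph of $g_\ell$. Distinct pairs in $\FF$ give distinct common flags. Each plane has $(1+O(\eps))n^3$ flags, so the lemma follows. \hfill$\Box$

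\medskip
We turn to Theorem \ref{rigid}. Fix $\eta=\min(10^{-4},\kappa_0/3)$, where $\kappa_0$ is as in Lemma \ref{beck}. In the next four lemmas $\pi$ has order $n$, the prime power $q$ is sufficiently large, and $\delta=\delta(\pi,\pi_q)$ is sufficiently small. Comparing the numbers of flags of the two planes gives $|n-q|=O(\delta q)$.

Call a matching between $\pi$ and $\pi_q$ a {\bf core} if each matched point and each matched line is in at least $(1-\eta)(q+1)$ common flags. In a core, then,
\begin{equation}\label{few}
\text{each matched element is in at most $2\eta q$ other flags of either plane.}
\end{equation}

\begin{Lemma}\label{core}
There is a core which leaves only $O(\delta q^2)$ points and lines of each plane unmatched.
\end{Lemma}

{\bf Proof:} Take a matching which attains $\delta$. Starting with all the points and lines of $\pi_q$, repeatedly delete an element which has fewer than $(1-\eta)(q+1)$ common flags with the remaining elements. What survives is a core.

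Consider the first $s$ deleted elements. Each is in more than $\eta q$ flags of $\pi_q$ which are either not common or involve an element deleted earlier. By Lemma \ref{var}(b),
\[
\eta qs\leq O(\delta q^3)+s^2/q+s\sqrt q .
\]
If $s\leq\eta q^2/4$, the last two terms total at most $\eta qs/2$, and so $s=O(\delta q^2)$. As $\delta$ is small, the number of deletions cannot reach $\lfloor\eta q^2/4\rfloor$, and hence it is $O(\delta q^2)$. The bound for $\pi$ follows from $|n-q|=O(\delta q)$. \hfill$\Box$

\medskip
The next lemma shows that the two planes cannot differ anywhere inside a core.

\begin{Lemma}\label{exact}
In any core, a matched point and a matched line are incident in $\pi$ if and only if they are incident in $\pi_q$.
\end{Lemma}

{\bf Proof:} Among the pairs consisting of a matched point and a matched line, let $Z$ be the set of those incident only in $\pi$, and let $R$ be the set of those incident only in $\pi_q$.

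Let $(x,\ell)\in Z$. By (\ref{few}), all but at most $4\eta q$ flags $(y,m)\in\Gamma(x,\ell)$ are such that $(y,\ell)$ and $(x,m)$ are common flags. Such a pair $(y,m)$ is not incident in $\pi$, since otherwise the distinct lines $\ell,m$ of $\pi$ would both contain the distinct points $x,y$. So it lies in $R$. Thus every member of $Z$ is a rich antiflag in the sense of Lemma \ref{flags}.

Now let $(y,m)\in R$, and argue in the same way with the planes exchanged. As $x$ runs over the points of $m$ in $\pi$, let $\ell$ be the line of $\pi$ joining $x$ to $y$. For at least $n+1-4\eta q\geq q/2$ of these pairs, $(x,m)$ and $(y,\ell)$ are common flags, and hence $(x,\ell)\in Z$. For each such pair we have $(y,m)\in\Gamma(x,\ell)$. No two of the pairs have the same point or the same line.

So, if $R\neq\emptyset$, then Lemma \ref{flags} gives $|R|>q^3/3072$. But (\ref{few}) gives $|R|\leq2\eta q(q^2+q+1)\leq3\eta q^3<q^3/3072$. Therefore $R$ is empty. Since the members of $Z$ are rich, $Z$ is empty as well. \hfill$\Box$

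\begin{Lemma}\label{order}
We have $n=q$.
\end{Lemma}

{\bf Proof:} Take the core of Lemma \ref{core}. Consider the real incidence matrices of the two planes, with rows restricted to the matched points. By Lemma \ref{exact} they have the form $(N\ \,U)$ for $\pi$ and $(N\ \,V)$ for $\pi_q$. Here the columns of $N$ belong to the matched lines, and $U,V$ have $O(\delta q^2)$ columns each. With $J$ the all-one matrix, the plane axioms give
\[
NN^T+UU^T=nI+J,\qquad NN^T+VV^T=qI+J .
\]
So $(n-q)I=UU^T-VV^T$ has rank $O(\delta q^2)$. Since $I$ has more than $q^2/2$ rows, $n=q$. \hfill$\Box$

\begin{Lemma}\label{iso}
If $q$ is prime, or if $\delta\sqrt q$ is sufficiently small, then $\pi\cong\pi_q$.
\end{Lemma}

{\bf Proof:} Choose a core with as many matched elements as possible. By Lemma \ref{order}, the two planes have the same number $s$ of unmatched elements. By Lemma \ref{core}, $s=O(\delta q^2)$. We shall show that $\pi$ has $O(s/q)$ unmatched lines. The dual argument then gives $O(s/q)$ unmatched points. As $q$ is large, this forces $s=0$, and the core is an isomorphism by Lemma \ref{exact}.

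Call an unmatched line of $\pi$ {\bf full} if it has at least $(1-\eta)(q+1)$ matched points. Any other unmatched line has more than $\eta q$ unmatched points. By Lemma \ref{var}(a) there are $O(s/q)$ of those. It remains to count the full lines.

Let $L$ be a full line, and regard its set $B$ of matched points as a subset of $\pi_q$. It has two properties.
\begin{enumerate}
\item[(i)] Every line of $\pi_q$ which joins two points of $B$ is unmatched. Indeed, by Lemma \ref{exact}, a matched line through these points would contain them in $\pi$ too, and so would be $L$.
\item[(ii)] No line $\ell$ of $\pi_q$ contains more than $2\eta q$ points of $B$. Suppose $\ell$ does. By (i), a point of $B\setminus\ell$ would be on more than $2\eta q$ unmatched lines, contrary to (\ref{few}). So $B\subseteq\ell$. Since $\ell$ is unmatched by (i), matching $L$ with $\ell$ gives a larger core, a contradiction.
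\end{enumerate}

First let $q$ be prime. We have $2\eta<\kappa_0$ and $s<\kappa_0q^2$. So (i) and (ii) contradict Lemma \ref{beck}, and there are no full lines.

Now let $\delta\sqrt q$ be so small that $s\leq q^{3/2}/4$. Call a matched point {\bf heavy} if it is on at least $\sqrt q/2$ unmatched lines of $\pi_q$. By the dual of Lemma \ref{var}(a), there are at most $16s$ heavy points. We claim that $B$ has at least $q/2$ heavy points. This is clear if all its points are heavy. If $x\in B$ is not heavy, then by (i) fewer than $\sqrt q/2$ lines through $x$ cover $B$. One of them, say $\ell$, contains more than $\sqrt q$ points of $B$. By (i) again, every point of $B\setminus\ell$ is heavy, and by (ii) there are at least $q/2$ such points. This proves the claim. Lemma \ref{var}(a), applied in $\pi$ to the set of heavy points, now shows that there are at most $256s/q$ full lines. \hfill$\Box$

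\medskip
{\bf Proof of Theorem \ref{rigid}:} For $q$ larger than an absolute constant, the theorem follows from Lemmas \ref{order} and \ref{iso}. For the finitely many other $q$, take $\kappa$ so small that $\delta(\pi,\pi_q)<\kappa$ forces every flag of both planes to be common. The matching is then an isomorphism. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{main}:} There are finitely many planes of any given order, and the non-Desarguesian ones have positive defect. So we may assume that $n$ is large. Let $\kappa$ be small compared with the constant of Theorem \ref{rigid}, and suppose that $\eps(\pi)<\kappa$. By Lemma \ref{near}, there is a prime power $q$ with $\delta(\pi,\pi_q)=O(\eps(\pi)+1/n)$. Since $\pi\not\cong\pi_q$, Theorem \ref{rigid}(a) shows that $n=q$ and that $q$ is not prime. This proves (a). If moreover $\eps(\pi)<\kappa/\sqrt n$, then $\delta(\pi,\pi_q)\sqrt q=O(\kappa+1/\sqrt n)$, contrary to Theorem \ref{rigid}(b). This proves (b). \hfill$\Box$

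\end{document}
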